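\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[margin=1.3in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Av}{GenCon}
\DeclareMathOperator{\Symm}{Symm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Conjugation curvature by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan, Duchin, and Kropholler proved that a group whose conjugation curvature is positive outside a ball must be finite. We derive this in a few lines from one observation: a ball about the identity has the least total word length among all sets of its size. The same observation is the starting point for a proof that non-negative curvature outside a ball forces a group to be virtually abelian, which removes a hypothesis from theorems of Nguyen and Wang. We also give a short, self-contained proof that all three signs of curvature occur with positive density in the Heisenberg group.
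\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic test for any notion of Ricci curvature is whether positive curvature forces a space to be small, as it does for manifolds by the Bonnet--Myers theorem. Following Ollivier's work on metric spaces \cite{ollivier}, Bar-Natan, Duchin, and Kropholler \cite{BDK} defined a curvature $\kappa$ for Cayley graphs, which is positive at a group element when conjugating by a generator shortens that element on average. They showed that it passes the test: \emph{if $\kappa>0$ outside a ball, then the group is finite.} This is the one of their principal results that we set out to simplify.

The original proof cuts the group into annuli of width two and sorts pairs (element, generator) into four families. It shows that the flux between successive annuli decreases and compares this flux with the sizes of spheres. Groups of linear growth need a separate argument.

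The simplest earlier proof that we know is contained in work of Nguyen and Wang \cite[Propositions 2.4(2) and 3.6]{NW}. They sum curvature over an annulus or a ball, cancel each pair $(s,g)$ against $(s^{-1},sgs^{-1})$, and then identify and estimate the pairs that survive near the boundary. In particular, the fact that the unnormalized curvature of a ball has non-positive sum is already in their paper.

Our point is that the cancellation and the boundary analysis can both be dropped. The inequality holds for each generator separately, and it holds because conjugation is injective. This is the most elementary case of the rearrangement idea that analysts call the bathtub principle. The resulting proof needs nothing about the growth of the group, and it never uses that the generating set is closed under inversion.

\smallskip

\paragraph{\bf Main results.}
\begin{itemize}
\item If $\kappa>0$ outside the ball $B_R$, then $G$ is finite, of order at most $(2|S|+1)|B_R|$. The proof is one paragraph and depends on nothing else in this paper except the definitions. (Theorem~\ref{thm:finite})
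\item A group is virtually abelian if and only if, for some generating set, $\kappa\ge 0$ at all but finitely many points of a finite-index subgroup. Nguyen and Wang proved this for groups containing an undistorted element. (Theorems~\ref{thm:nonneg}--\ref{thm:flat})
\item Each sign of curvature has positive density in the Heisenberg group. This is proved in \cite{BDK} using Blach\`ere's formula for the word metric, which we do not need. (Theorem~\ref{thm:heis})
\end{itemize}

\subsection{Definitions}

Throughout, $G$ is a nontrivial group with a finite generating set $S=S^{-1}$ not containing the identity $e$. Word length is written $|g|$. The ball and sphere of radius $n$ about $e$ are $B_n$ and $S_n$, and $g^x$ means $x^{-1}gx$. The \emph{conjugation curvature} of \cite{BDK} is given by $\kappa(e)=0$ and, for $g\ne e$,
$$\kappa(g)=\frac{|g|-\Av(g)}{|g|},\qquad\text{where}\quad \Av(g)=\frac1{|S|}\sum_{s\in S}|g^s|.$$
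Only its sign will matter, so we clear denominators and set
$$\delta(g)=|S|\,|g|\,\kappa(g)=\sum_{s\in S}\bigl(|g|-|g^s|\bigr).$$
This is an integer with the same sign as $\kappa(g)$. Since $|g^s|\le |g|+2$, it is at least $-2|S|$.

\section{Positive curvature outside a ball}

Here is the finiteness theorem of \cite{BDK}, together with a bound on the order of the group.

\begin{Theorem}[Positive curvature implies finite]\label{thm:finite}
If $\kappa(g)>0$ for all $g\notin B_R$, then $G$ is finite. In fact $|G|\le(2|S|+1)|B_R|$.
\end{Theorem}

\begin{proof}
Let $n\ge R$ and $s\in S$. The ball $B_n$ consists of the $|B_n|$ shortest elements of $G$, and $s^{-1}B_ns$ is a set of the same size. Hence
\begin{equation}\label{eq:rearr}\tag{$\star$}
\sum_{g\in B_n}|g|\ \le\ \sum_{g\in B_n}|g^s|.
\end{equation}
Sum over $s\in S$. Since $\delta\ge1$ outside $B_R$ and $\delta\ge-2|S|$ inside it, we get
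$$0\ \ge\ \sum_{g\in B_n}\delta(g)\ \ge\ |B_n\ssm B_R|-2|S|\,|B_R|.$$
So $|B_n|\le(2|S|+1)|B_R|$ for every $n\ge R$.
\end{proof}

\begin{Remark}
The group structure has played almost no role. Let $X$ be a set, let $\ell\colon X\to\N$ have finite sublevel sets, and let $\phi_1,\dots,\phi_d$ be any injections of $X$ into itself. The same proof shows that if $\sum_i\bigl(\ell(x)-\ell(\phi_ix)\bigr)>0$ for all but finitely many $x$, then $X$ is finite. Taking the $\phi_i$ to be the conjugations by elements of $S_r$ or $B_r$ gives the finiteness theorem at every comparison radius $r$.
\end{Remark}

\section{Virtually abelian groups}

To pass from positive to non-negative curvature, we ask how far \eqref{eq:rearr} is from equality. Let $N$ be a normal subgroup of $G$, and put
$$E(n,s)=\{g\in N\cap B_n : |g^s|>n\}.$$
Conjugating the set $N\cap B_n$ by $s$ exchanges $|E(n,s)|$ elements of length at most $n$ for the same number of elements of length at least $n+1$. Total length therefore rises by at least $|E(n,s)|$. Summing over $S$ gives
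\begin{equation}\label{eq:exits}\tag{$\star\star$}
\sum_{s\in S}|E(n,s)|\ \le\ -\sum_{g\in N\cap B_n}\delta(g).
\end{equation}
For $N=G$, this estimate is obtained by cancellation in the proof of \cite[Proposition 3.6]{NW}.

The case $N=G$, $n=1$ contains the theorem of \cite{BDK} on flat generators. Its original proof is already very short, and ours is in substance the same.

\begin{Proposition}[Flat generators]
If $\kappa$ vanishes on $S$, then the center of $G$ has index at most $|S|!$.
\end{Proposition}

\begin{proof}
By \eqref{eq:exits}, every $E(1,s)$ is empty, so conjugation permutes $S$. The kernel of the resulting homomorphism $G\to\Symm(S)$ is the center.
\end{proof}

Now we allow finitely many exceptional points. Under the extra assumption that $G$ has an undistorted element, the conclusions below are those of \cite[Theorems 1.3 and 1.4]{NW}. Steps 1 and 2 of the proof also have counterparts there, while Steps 3 and 4 replace the use of that assumption. We will quote one classical fact: a finitely generated group with $|B_n|=O(n)$ is virtually cyclic \cite{justin,WvdD}.

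\begin{Theorem}[Non-negative curvature implies virtually abelian]\label{thm:nonneg}
Let $N$ be a finite-index normal subgroup of $G$, and suppose that $\kappa\ge0$ on $N\ssm B_R$. Then either the centralizer of $N$ has finite index in $G$, or $G$ is virtually cyclic. In both cases $G$ is virtually abelian.
\end{Theorem}

\begin{proof}
Put $M=2|S|\,|B_R|$. By \eqref{eq:exits}, we have $\sum_s|E(n,s)|\le M$ for all $n$. Call a set $X\subseteq G$ \emph{thin} if $|X\cap S_n|$ is bounded independently of $n$. Subsets, finite unions, and left or right translates of thin sets are thin.

\smallskip\noindent
\emph{Step 1: for each $x\in G$, the set $D_x=\{g\in N:|g^x|\ne|g|\}$ is thin.}
If $s\in S$ and $g\in D_s\cap S_n$, then either $g\in E(n,s)$ or $g^s\in E(n-1,s^{-1})$. So $|D_s\cap S_n|\le 2M$. The general case follows by induction on $|x|$, because $D_{xy}\subseteq D_x\cup xD_yx^{-1}$.

\smallskip\noindent
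\emph{Step 2: $N$ contains at most $M$ infinite conjugacy classes of $G$.}
If such a class meets $B_n$, then its intersection with $B_n$ cannot be preserved by all the generators, so the class meets some $E(n,s)$. Thus at most $M$ of these classes meet $B_n$, for every $n$.

\smallskip
If there are no such classes, then each element of a finite generating set of $N$ has finite-index centralizer in $G$. Hence so does $N$, and the center of $N$ is an abelian subgroup of finite index in $G$. Otherwise, fix $u_0\in N$ with infinite class, and choose $L$ so that every infinite class in $N$ meets $B_L$.

\smallskip\noindent
\emph{Step 3: for each $y\in N$, the set $Q_y=\{h\in N:|hy|<|h|-2L\}$ is thin.}
First let $u\in N$ have infinite class, and pick $x$ with $|u^x|\le L$. If $h\in N$ and neither $h$ nor $hu$ lies in $D_x$, then
$$|hu|=|h^xu^x|\ge|h^x|-L=|h|-L.$$
So $P_u=\{h\in N:|hu|<|h|-L\}$ lies in the thin set $D_x\cup D_xu^{-1}$. If $y$ has infinite class, then $Q_y\subseteq P_y$. If $y$ has finite class, then $v=u_0^{-1}y$ has infinite class, because the elements with finite class form a subgroup. In that case $Q_y\subseteq P_{u_0}\cup P_vu_0^{-1}$.

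\smallskip\noindent
\emph{Step 4: $G$ is thin.}
Choose $d$ with $G=NB_d$, and put $j=2L+d+1$. Given $h\in N$ with $|h|\ge j$, delete the last $j$ letters of a geodesic spelling, and then append at most $d$ letters to return to $N$. The result is $hy$ for some $y\in N\cap B_{j+d}$, and $|hy|\le|h|-j+d<|h|-2L$. Thus $N$ is covered by $B_j$ and finitely many of the sets $Q_y$. It follows that $N$ is thin, and so is $G=NB_d$.

Therefore $|B_n|=O(n)$, and $G$ is virtually cyclic.
\end{proof}

Normality of $N$ is no restriction for the last conclusion, since one can pass to the normal core. The converse is due to \cite{BDK}. We keep their choice of generators in essence, and replace their reduction of words by a single Schreier rewriting.

\begin{Theorem}[Flatness on an abelian subgroup]\label{thm:flat}
If $H$ is a finite-index normal abelian subgroup of $G$, then $\kappa$ vanishes on $H$ for some generating set.
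\end{Theorem}

\begin{proof}
Choose coset representatives for $H$, including $e$, and let $U$ consist of these and their inverses. Conjugacy classes of $G$ inside $H$ are finite. So $H$ has a finite, symmetric, $G$-conjugation-invariant generating set $T$ containing $U^3\cap H$. Take $S=(T\cup U)\ssm\{e\}$.

Let $h=s_1\cdots s_l\in H$ be a geodesic spelling, and let $u_i$ be the representative of $Hs_1\cdots s_i$. Then $u_0=u_l=e$, so $h$ is the product of the $l$ elements $u_{i-1}s_iu_i^{-1}$. Each of these is in $T$: it lies in $U^3\cap H$ if $s_i\in U$, and it is a conjugate of $s_i$ if $s_i\in T$. Hence word length on $H$ agrees with word length with respect to $T$, which is invariant under conjugation.
\end{proof}

\section{The Heisenberg group}

We realize $H(\Z)$ as $\Z^3$ with the product
$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'-yx')$$
and with standard generators $a=(1,0,0)$, $b=(0,1,0)$ and their inverses. A word traces a lattice path from the origin to $(x,y)$. Its coordinate $z$ is the sum of the heights of the $a^{-1}$ steps minus the sum of the heights of the $a$ steps. Conjugation fixes $x$ and $y$. It changes $z$ by $\mp y$ for $a^{\pm1}$, and by $\pm x$ for $b^{\pm1}$.

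As in \cite{BDK}, we will read the sign of curvature from the residue of $z$ modulo $x$. For this we need only a small piece of Blach\`ere's formula \cite{blachere}, and that piece can be proved directly.

\begin{Proposition}[Length at low height]\label{prop:length}
If $y,k\ge1$, $y+2k\le x$, and $(k-1)x<z\le kx$, then $|(x,y,z)|=x+y+2k$.
\end{Proposition}

\begin{proof}
Write $z=kx-r$ with $0\le r<x$. The word $b^{-k}a^{x-r}ba^rb^{y+k-1}$ spells $(x,y,z)$ and has the stated length. A spelling with $p$ letters $a^{-1}$ and $q$ letters $b^{-1}$ has length $x+y+2(p+q)$, and its heights lie in $[-q,y+q]$. If $p+q\le k-1$, this would give
$$z\le q(x+p)+p(y+q)=qx+p(y+2q)\le(p+q)x\le(k-1)x,$$
contrary to assumption.
\end{proof}

\begin{Theorem}[Three signs with positive density]\label{thm:heis}
There is $\epsilon>0$ such that, for all $n\ge14$, each of the conditions $\kappa<0$, $\kappa=0$, $\kappa>0$ holds on a proportion of $B_n\subset H(\Z)$ strictly between $\epsilon$ and $1-\epsilon$.
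\end{Theorem}

\begin{proof}
Put $m=\lfloor n/14\rfloor>n/28$, and consider the elements $g=(x,y,kx-r)$ with
$$7m<x\le8m,\qquad m<y\le2m,\qquad 2\le k\le m+1,\qquad 0\le r<x.$$
Since $k\ge2$ and $y+2(k+1)\le x$, Proposition~\ref{prop:length} computes the lengths of $g$ and its four conjugates. In particular $|g|\le 12m+2\le n$.

The conjugates by $b^{\pm1}$ change the length by $+2$ and $-2$, which cancel. Adding $y$ to the last coordinate raises the length by $2$ if $r<y$ and otherwise preserves it. Subtracting $y$ lowers the length by $2$ if $r\ge x-y$ and otherwise preserves it. So $\kappa(g)$ is negative, zero, or positive according as $r$ lies in
$$[0,y),\qquad [y,x-y),\qquad\text{or}\qquad [x-y,x).$$
Each interval contains at least $m$ integers, so each sign occurs at least $m^4$ times in $B_n$.

On the other hand, $|x|,|y|\le n$ and $|z|\le n^2$ throughout $B_n$, so $|B_n|\le27n^4$. This gives the lower bounds with $\epsilon=1/(27\cdot28^4)$. The upper bound for each sign follows from the lower bound for another.
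\end{proof}

\section{Directions for future study}

The Bonnet--Myers theorem controls diameter, while the argument for Theorem~\ref{thm:finite} controls volume. It does imply a diameter bound, but one that depends on the number of generators. We do not know whether that dependence is necessary.

\begin{Question}
If $\kappa>0$ outside $B_R$, is the diameter of the Cayley graph bounded in terms of $R$ alone?
\end{Question}

It would also be interesting to find other uses for \eqref{eq:rearr} applied to a single conjugator, or to an automorphism, since averaging over a symmetric generating set discards some of its information.

\end{document}
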